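\documentclass[10pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{New Tsallis agegraphic dark energy in fractal cosmology: linear stability on all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
New Tsallis agegraphic dark energy is regarded as unstable, in fractal and in standard cosmology, because its adiabatic squared sound speed $v_s^2$ is negative. We derive its perturbation equations by imposing the defining relations of the model along each flow line, with no new parameter. The pressure then acts as a bulk viscosity. On power-law backgrounds the equations are exactly solvable and the usual sign rule is reversed: perturbations decay if $v_s^2<0$ and can grow if $v_s^2>0$. From the matter era to the final de Sitter phase, we bound the dark energy perturbations uniformly in wave number and time, with the metric perturbations as arbitrary sources. The bound covers all values of the nonadditive parameter $\delta$ for which dark energy overtakes matter, and it extends to the interacting model, which turns out to be phantom at early times. In Einstein gravity we also include the gravitational backreaction and prove that it adds no growth faster than that of the ordinary Jeans mode.
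\end{abstract}
\maketitle

\section{Introduction}

The expansion of the Universe is accelerating \cite{SN}, and the dark energy (DE) held responsible has remained smooth while dark matter (DM) has collapsed into galaxies. A model of DE must therefore give the right expansion history, and it must also keep its own inhomogeneities small.

Agegraphic models tie the DE density to the age of the Universe \cite{Cai} or to the conformal time $\eta$ \cite{Wei}. With the entropy of Tsallis and Cirto \cite{TC}, the second choice becomes the new Tsallis agegraphic dark energy (NTADE), $\rho_D=B\eta^{2\delta-4}$ \cite{TADE}. It contains the model of Wei and Cai ($\delta=1$) and its Barrow version ($1\le\delta\le3/2$) \cite{Barrow}. Its phase space in standard cosmology was examined in Ref.~\cite{Huang}. Maity and Debnath \cite{Maity} and Abdollahi Zadeh \cite{AZ} placed it in the fractal cosmology of Calcagni \cite{Calcagni}. From plots for selected parameters, Ref.~\cite{AZ} concluded that the model is quintessence-like, freezing and unstable, with or without interaction.

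The verdict of instability rests on the sign of $v_s^2=\dot P_D/\dot\rho_D$. Kim, Lee and Myung \cite{Kim} applied this test to agegraphic DE, and it has been repeated for many variants \cite{TADE,Barrow,variants}. The authors of Refs.~\cite{TADE,Barrow} noted that a complete analysis must take the nonlocal nature of the cutoff into account, and left this open. Recent work on related holographic models still uses the test with a similar reservation \cite{recent}. Malekjani \textit{et al} \cite{Malek} evolved agegraphic perturbations with an effective sound speed put in by hand.

The closest precedent for our approach is due to Li, Lin and Wang \cite{LLW}. They perturbed the event horizon cutoff of holographic DE and found no instability, neglecting matter perturbations and using approximate and numerical solutions. The Ricci cutoff has also been perturbed directly \cite{Ricci}. It is known, too, that a bulk viscous fluid can have much tamer perturbations than a barotropic fluid with the same background \cite{visc}.

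Here we perturb the conformal time cutoff, show that it supplies such a viscosity by itself, and prove stability at all wave numbers. Section II describes the background and gives an estimate for linear systems. Section III treats the non-interacting model. Section IV adds the interaction and, in Einstein gravity, the backreaction. The last section discusses the results and their limits.

\section{Fractal cosmology}

We set $8\pi G=1$ and use the flat background of Ref.~\cite{AZ}, with fractional function $\nu=a^{-\gamma}$ and fractal parameter $\omega$:
\begin{gather}
3FH^2=\rho_m+\rho_D,\qquad F=1-\gamma-\tfrac16\gamma^2\omega a^{-2\gamma},\qquad \rho_D=B\eta^{2\delta-4},\qquad dt=a\,d\eta,\label{fried}\\
\dot\rho_m+(3-\gamma)H\rho_m=Q,\qquad \dot\rho_D+(3-\gamma)H(\rho_D+P_D)=-Q,\qquad Q=3b^2H\rho_m.\label{cont}
\end{gather}
A prime denotes $d/dx$ with $x=\ln a$. We define
\begin{equation}
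n=3-\gamma,\quad p=n-3b^2,\quad m=4-2\delta,\quad y_*=\frac p2-1,\quad y=\frac1{aH\eta},\quad c=n-my,\quad f=\frac{F'}{F},
\end{equation}
and $\Omega_D=1-\Omega_m=\rho_D/(\rho_m+\rho_D)$. Then $\rho_m'=-p\rho_m$ and $\rho_D'=-my\rho_D$. Differentiating Eq.~(\ref{fried}) gives the deceleration parameter
\begin{equation}\label{q}
q=y_*-\tfrac12\Omega_D(p-my)+\tfrac12f=-1+\tfrac12my+\tfrac12\Omega_m(p-my)+\tfrac12f,
\end{equation}
and the background obeys the autonomous system
\begin{equation}\label{auto}
y'=y(q-y),\qquad \Omega_D'=\Omega_D\Omega_m(p-my),\qquad f'=-f(2\gamma+f).
\end{equation}
The matter era is the fixed point $\Omega_D=f=0$, $y=q=y_*$. The de Sitter phase is the fixed point $\Omega_D=1$, $y=f=0$, $q=-1$.

Unless stated otherwise, we assume
\begin{equation}\label{range}
0\le\gamma<1,\qquad \omega\ge0,\qquad p>2,\qquad \delta>\delta_c\equiv\frac{p-4}{p-2},\qquad \delta\ne2 .
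\end{equation}
Here $p>2$ says that the matter era decelerates. The condition $\delta>\delta_c$ is equivalent to $my_*<p$, and says that DE gains on matter in that era. The excluded value $\delta=2$ gives a constant $\rho_D$.

Since $p-1-(1+m/2)y_*=(p-my_*)/2>0$, we can fix numbers $0<y_-\le\bar y<1$ such that
\begin{equation}
\bar y\ge y_*,\qquad \epsilon\equiv\min\{1,\;p-1-(1+m/2)\bar y\}>0 .
\end{equation}
We call a solution \emph{admissible} if at some initial time $x_i$ it has $F>0$, $y_-\le y\le\bar y$ and $f\le2(\bar y-y_*)$, and we follow it for $x\ge x_i$. The initial $\Omega_D\in(0,1)$ is arbitrary, so the matter era may be arbitrarily long. The letter $C$ denotes constants that depend only on $\gamma,\delta,b^2,y_-$ and $\bar y$.

For the values $\gamma=0.1$, $\omega=0.3$, $\delta=0.6$, $b^2\le0.02$ used in Ref.~\cite{AZ}, one may take $\bar y=3/4$. The condition on $f$ then holds for all $a\ge10^{-15}$, and the present-day data of that paper give $y\simeq0.27$.

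\emph{Global evolution.} For $0\le y\le\bar y$ we have
\begin{equation}\label{ineq}
p-1-(1+m/2)y\ge\epsilon,\qquad p-my\ge\epsilon,\qquad 1+(1-m/2)y\ge\epsilon .
\end{equation}
Indeed, these expressions are linear in $y$ and at least $1$ at $y=0$. If $L\ge\epsilon$ is the value of the first at $\bar y$, the other two equal $2L+2(\bar y-y_*)$ and $L+2(\bar y-y_*)$ there.

By Eq.~(\ref{auto}), $0\le f\le f(x_i)e^{-2\gamma(x-x_i)}$, and $f\equiv0$ if $\gamma=0$. Hence $\int f\,dx\le C$. While $y\le\bar y$, Eq.~(\ref{q}) gives $q<\bar y$, so $y$ cannot cross $\bar y$. An admissible solution therefore exists for all $x\ge x_i$, with $0<y\le\bar y$. Since $q\ge-1+my/2$, it satisfies
\begin{equation}\label{key}
c+q-y\;\ge\;p-my+q-y\;\ge\;\epsilon,\qquad c\ge\epsilon,\qquad q<1 .
\end{equation}

Next, $(\ln\rho_D/\rho_m)'=p-my\ge\epsilon$. Let $x_e\ge x_i$ be the first time at which $\Omega_D\ge1/2$, and put $I_1=[x_i,x_e)$ and $I_2=[x_e,\infty)$. Then $\Omega_D\le e^{-\epsilon(x_e-x)}$ on $I_1$ and $\Omega_m\le e^{-\epsilon(x-x_e)}$ on $I_2$.

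On $I_1$, Eq.~(\ref{q}) shows that $\chi=q-y_*$ has $\|\chi\|\equiv\int_{I_1}|\chi|dx\le C$. The function $\xi=1/y-1/y_*$ obeys $\xi'=-(y_*+\chi)\xi-\chi/y_*$, so
\[
\int_{I_1}|y-y_*|\,dx\le\int_{I_1}|\xi|\,dx\le\frac{e^{\|\chi\|}}{y_*}\Big(|\xi(x_i)|+\frac{\|\chi\|}{y_*}\Big)\le C .
\]
On $I_2$, Eqs.~(\ref{q}) and (\ref{ineq}) give $(\ln y)'\le-\epsilon+C\Omega_m+f/2$, so $y\le Ce^{-\epsilon(x-x_e)}$. Altogether,
\begin{equation}\label{L1}
\int_{I_1}\big(|y-y_*|+\Omega_D+f\big)dx+\int_{I_2}\big(y+\Omega_m+f\big)dx\le C .
\end{equation}
As $(\ln\eta)'=y$, the conformal time converges. Every admissible solution thus ends in de Sitter space, with $H\to H_\infty>0$.

\emph{An estimate for linear systems.} Let a vector $Z=(w,v)$ obey, on an interval $I$,
\begin{equation}\label{sys}
Z'=A(x)Z-K(x)\,\big(0,\;\mathcal B(x)v\big),\qquad K>0 .
\end{equation}
Suppose that there are a constant matrix $A_0$ and numbers $r\neq0$ and $M$ such that
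\begin{equation}\label{hyp}
\int_I\big(\|A-A_0\|+|(\ln K)'-r|\big)dx\le M,\qquad \|\mathcal B\|\le M,\qquad {\rm Re}\,v^\dagger\mathcal Bv\ge|v|^2/M .
\end{equation}
Let $\hat A_0$ be the block of $A_0$ that maps $w$ to $w$. \emph{If $e^{xA_0}$ and $e^{x\hat A_0}$ are bounded for $x\ge0$, then}
\begin{equation}\label{lemma}
|Z(x)|\le C_0|Z(x_0)|\qquad(x_0\le x\ \text{in}\ I),
\end{equation}
\emph{where $C_0$ depends only on $A_0$, $r$ and $M$.}

To prove this, choose a real $x_1$ such that $e^{-M}\le Ke^{-r(x-x_1)}\le e^M$ on $I$, and cut $I$ at $x_1$. Where $r(x-x_1)\le0$ we have $\int K\,dx\le e^M/|r|$. There Eq.~(\ref{sys}) differs from $Z'=A_0Z$ by an integrable matrix, and the bound follows from variation of constants and Gronwall's inequality.

On the other part, $\int dx/K\le e^M/|r|$. Since $e^{x\hat A_0}$ is bounded, a suitably rescaled Jordan basis defines a Hermitian norm $\|w\|_*$ that does not increase along $w'=\hat A_0w$. For $E=\|w\|_*^2+|v|^2$ we find, with $C_1$ depending only on $A_0$,
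\[
E'\le C_1\|A-A_0\|E+C_1\sqrt E\,|v|-\frac{2K}{M}|v|^2\le\Big(C_1\|A-A_0\|+\frac{C_1^2M}{8K}\Big)E .
\]
The last bracket is integrable, which completes the proof.

\section{Stability of NTADE in fractal cosmology: Non-interacting case}

For $b^2=0$, Eqs.~(\ref{cont}) and (\ref{auto}) give the equation of state parameter $\omega_D=P_D/\rho_D$ and the adiabatic sound speed:
\begin{equation}\label{eos}
\omega_D=-1+\frac{my}{n}=-\frac cn,\qquad \omega_D'=\frac{my}{n}(q-y),\qquad v_s^2=-\frac{c+q-y}{n}\le-\frac\epsilon n .
\end{equation}
Differentiating Eq.~(\ref{q}), we also obtain
\begin{equation}
(q-y)'=y\big(\tfrac12m\Omega_D-1\big)(q-y)-\tfrac12\Omega_D\Omega_m(p-my)^2-\tfrac12f(2\gamma+f).
\end{equation}
So $q-y$ can cross zero only downwards, and it tends to $-1$. For $\delta_c<\delta<2$, every admissible solution therefore has $-1<\omega_D<0$ and $v_s^2<0$. It passes through at most one thawing stage and then stays in the freezing region of Ref.~\cite{CL}. This proves, for the whole parameter range, the background behavior plotted in Ref.~\cite{AZ}.

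If the pressure perturbation were $\delta P_D=v_s^2\,\delta\rho_D$, short waves would grow like $\exp(k\int|v_s|d\eta)$. However, $P_D$ depends on $H$ as well as on $\rho_D$, so the model is not barotropic. To find $\delta P_D$ we must say what $\eta$ means in an inhomogeneous spacetime.

\emph{Perturbation equations.} Let $u^\mu$ be the DE four-velocity, let $\theta=\nabla_\mu u^\mu$, and let a dot stand for $u^\mu\nabla_\mu$. Each flow line has its own scale factor $\ell$ \cite{Ellis}, and hence its own conformal time. We impose
\begin{equation}\label{local}
\frac{\dot\ell}{\ell}=\frac\theta3,\qquad \dot\eta=\frac1\ell,\qquad \rho_D=B\eta^{-m}.
\end{equation}
The stress tensor is $T^{\mu\alpha}=hu^\mu u^\alpha+P_Dg^{\mu\alpha}$, with $h=\rho_D+P_D$. The fractal conservation law is $\nabla_\mu(\nu T^\mu{}_\alpha)=\mathcal L\,\partial_\alpha\nu$ \cite{Calcagni,AS}, where the fluid Lagrangian $\mathcal L=P_D$ reproduces Eq.~(\ref{cont}). Its projections are
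\begin{equation}\label{fluid}
h=-\frac{\dot\rho_D}{\Theta},\qquad \Theta\equiv\theta+\frac{\dot\nu}{\nu},\qquad h\dot u_\alpha+\partial_\alpha P_D+u_\alpha\dot P_D=0 .
\end{equation}
As in the background, the first equation determines the pressure. Since $h\propto1/\Theta$, the perturbation $\delta P_D$ contains the term $-(h/\Theta)\delta\Theta$. This is a bulk viscosity whose ratio to the inertia $h$ is $1/\Theta$, positive for either sign of $h$.

Consider a scalar mode of wave number $k>0$ in the metric
\[
ds^2=a^2\big[-(1+2\Phi)d\tau^2+(1-2\Psi)d{\bf x}^2\big],
\]
where $\eta=\tau$ in the background. Write $u^i=\partial_iV/a$, $\ell=a(1+\lambda)$, $\eta=\tau(1+X)$ and $\nu=a^{-\gamma}(1+\sigma)$, and define
\begin{equation}
K=\frac{k^2}{a^2H^2},\qquad D=X',\qquad Y=\frac V\tau,\qquad T=\frac{KY}{3}.
\end{equation}
Note that $K'=2qK$. To first order $\theta=3H(1-\Phi)(1-\Psi'-T/y)$, so Eq.~(\ref{local}) becomes
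\begin{equation}\label{clock}
\lambda'=-\Psi'-\frac Ty,\qquad X+\frac Dy=\Phi-\lambda,\qquad \frac{\delta\rho_D}{\rho_D}=-mX .
\end{equation}
The first of Eqs.~(\ref{fluid}) reads $h/\rho_D=m(y+D)/[n-(3\Psi-\sigma)'-3T/y]$. Linearizing it, we get
\begin{equation}\label{S}
\frac{\delta P_D}{\rho_D}=\frac mn(S-y\Phi),\qquad S\equiv c(X+G)+D+\frac3nT,\qquad G\equiv\frac yc\Big[\Phi+\frac{(3\Psi-\sigma)'}{n}\Big].
\end{equation}
The Euler equation is $h(\partial_\tau V+aHV+\Phi)+\delta P_D+V\partial_\tau P_D=0$, with the background values $h=my\rho_D/n$ and $P_D'=(c+q-y)h$. Combining it with the result of eliminating $\lambda$ from Eq.~(\ref{clock}), we arrive at
\begin{align}
X'&=D, & D'&=(q-2y)D+T+y(\Phi+\Psi)',\nonumber\\
Y'&=-(1+q+c)Y-S, & T'&=-(1-q+c)T-\tfrac13KS .\label{pert}
\end{align}

We measure the size of a perturbation by $N=|X|+|D|+|T|+|Y|$. Together with the metric terms in Eq.~(\ref{S}), it controls the whole perturbed stress tensor in units of $\rho_D$. In particular, the momentum density satisfies $|hkV|/\rho_D=(|m|/n)\sqrt{3|TY|}$.

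\emph{Power-law backgrounds.} First let $\Phi=\Psi=\sigma=0$, which is the setting of the $v_s^2$ test. Take constant $q=y>0$ and allow any $\delta\ne2$. Then $v_s^2=-c/n$, and with $\partial=d/dx$ Eqs.~(\ref{pert}) reduce to
\begin{equation}\label{third}
\partial(\partial+y)(\partial+1-y+c)X+\frac Kn(\partial-s_+)(\partial-s_-)X=0,
\end{equation}
where $s_\pm$ are the roots of
\begin{equation}\label{roots}
s^2+\Big(y+\frac n3\Big)s-\frac{n^2}{3}v_s^2=0 .
\end{equation}
Since $K\propto e^{2yx}$, Eq.~(\ref{third}) is the generalized hypergeometric equation in the variable $z=-K/(2ny)$ that belongs to the function
\begin{equation}
{}_2F_2\Big(-\frac{s_+}{2y},-\frac{s_-}{2y};\ \frac32,\frac{1+y+c}{2y};\ z\Big).
\end{equation}
As $z\to-\infty$, this equation has a basis of solutions that behave like $|z|^{s_\pm/2y}\propto a^{s_\pm}$, up to a possible logarithm, and like $e^z$ times a power \cite{DLMF}. Both roots of Eq.~(\ref{roots}) have negative real part when $v_s^2<0$, and one is positive when $v_s^2>0$. Hence \emph{every density perturbation decays if $v_s^2<0$, and there is a growing mode if $v_s^2>0$.} This is the opposite of the rule used in Refs.~\cite{TADE,AZ,Kim}. In the matter era $v_s^2>0$ means $\delta<\delta_c$, so the threshold in Eq.~(\ref{range}) cannot be lowered.

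\emph{The whole history.} We now show that \emph{on every admissible background, for arbitrary $\Phi,\Psi,\sigma$, all $k>0$ and all $x\ge x_0\ge x_i$,}
\begin{equation}\label{main}
N(x)\le C\Big[N(x_0)+|G(x_0)|+\int_{x_0}^x\big(|G'|+y|\Phi'+\Psi'|\big)dx\Big].
\end{equation}
\emph{The constant does not depend on $k$, on the two times, or on the length of the matter era.} Without sources this says that $N(x)\le CN(x_0)$.

Put $\tilde X=X+G$ and eliminate $T=\frac n3(S-c\tilde X-D)$. Equations (\ref{pert}) give
\begin{gather*}
\tilde X'=D+G',\qquad D'=(q-2y)D+T+y(\Phi+\Psi)',\\
S'=c'\tilde X+c\tilde X'+D'-\frac3n(1-q+c)T-\frac KnS .
\end{gather*}
Apart from the sources $G'$ and $y(\Phi+\Psi)'$, this is the system (\ref{sys}) with $w=(\tilde X,D)$, $v=S$ and $\mathcal B=1/n$. Because $c'=-my(q-y)$, the matrix $A$ is polynomial in $y,\Omega_D,f$. By Eq.~(\ref{L1}), the conditions (\ref{hyp}) hold on $I_1$ with $r=2y_*$ and on $I_2$ with $r=-2$, where $A_0$ is the value of $A$ at the corresponding fixed point.

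At both fixed points $c'=0$, so $A_0$ is triangular in the variables $(\tilde X,D,T)$. Its eigenvalues are
\[
0,\qquad -(2y-q),\qquad -(1-q+c).
\]
Here $2y-q$ equals $y_*$ or $1$, while $c>0$ and $q<1$. Thus zero is a simple eigenvalue and the other two are negative. The block $\hat A_0$ is obtained by setting $S=0$. Its characteristic polynomial $s^2+(2y-q+n/3)s+nc/3$ has positive coefficients, so its roots have negative real parts.

Equation (\ref{lemma}) now bounds the propagator on $I_1$ and on $I_2$, and hence on their union. Variation of constants bounds $\tilde X$, $D$ and $S$ by the right side of Eq.~(\ref{main}). The same follows for $T$, and for $X$ because $|G(x)|\le|G(x_0)|+\int|G'|dx$. Finally, $1+q+c>1$ by Eq.~(\ref{key}), so $|Y(x)|\le\max\{|Y(x_0)|,\sup_{[x_0,x]}|S|\}$. This proves Eq.~(\ref{main}).

Rotational modes are harmless as well. By the Euler equation, the transverse part $V_\perp$ of $u_i/a$ obeys $V_\perp'=-(1+c+q-y)V_\perp$ and decays.

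There is a reason for keeping the potentials arbitrary. The full metric equations of the fractal action \cite{Calcagni,AS} would also require
\[
\rho_m+\rho_D+P_D=-(2-\gamma)\dot H-\gamma(1+\gamma)H^2-\omega\dot\nu^2 .
\]
At late times the left side tends to zero and the right side to $-\gamma(1+\gamma)H_\infty^2$. For $\gamma>0$, Eqs.~(\ref{fried}) and (\ref{cont}) are therefore an effective description, about which those metric equations cannot be consistently linearized (compare the additional gravitational constraint in Ref.~\cite{Calcagni}). Equation (\ref{main}) holds whichever equations determine $\Phi$, $\Psi$ and $\sigma$.

\section{Stability of NTADE in fractal cosmology: Interacting case}

For $b^2>0$, let $R=y\rho_D/\rho_m$. Equation (\ref{cont}) gives
\begin{equation}\label{eosint}
P_D=-\frac cn\rho_D-\frac{3b^2}{n}\rho_m,\qquad 1+\omega_D=\frac yn\Big(m-\frac{3b^2}{R}\Big),\qquad v_s^2=-\frac1n\Big(c+q-y+\frac{3b^2p}{mR}\Big).
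\end{equation}
By Eq.~(\ref{key}), $(\ln R)'=p-my+q-y\ge\epsilon$. For $\delta_c<\delta<2$ it follows that $v_s^2<0$ at all times, and that \emph{an admissible solution with $my\rho_D<3b^2\rho_m$ at $x_i$ starts as a phantom and crosses $\omega_D=-1$ exactly once.} For any $b^2>0$ this includes all solutions that begin deep enough in the matter era. The quintessence-like behavior reported in Ref.~\cite{AZ} therefore holds only after the crossing. That an interaction permits such a crossing in agegraphic models was observed by Wei and Cai \cite{Wei,WeiInt}.

\emph{Perturbation equations.} The equations of a single perfect fluid become singular at $\omega_D=-1$ \cite{Kunz}. We therefore extend the two terms of $P_D$ in Eq.~(\ref{eosint}) separately. The first belongs to the conserved fluid of Eqs.~(\ref{local}) and (\ref{fluid}), which carries all of $\rho_D$. The second is a pressure $P_I$, which has a momentum density $j^\mu$ but no energy density in the DM frame $u_m^\mu$:
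\begin{equation}\label{TI}
T_I^{\mu\alpha}=P_I(g^{\mu\alpha}+u_m^\mu u_m^\alpha)+j^\mu u_m^\alpha+u_m^\mu j^\alpha,\qquad j_\mu u_m^\mu=0 .
\end{equation}
Let $\Theta_m$ be defined as in Eq.~(\ref{fluid}) for the DM flow. We take $Q=\beta\Theta_m\rho_m$ with $\beta=3b^2/n$, and let DM receive the four-momentum $Qu_m^\alpha$ from $T_I$:
\[
\nabla_\mu(\nu T_I^{\mu\alpha})-P_I\partial^\alpha\nu=-\nu Qu_m^\alpha=-\nabla_\mu(\nu\rho_mu_m^\mu u_m^\alpha).
\]
Then DM moves on geodesics, and its equations contain no DE perturbation. The projection along $u_m$ gives
\[
P_I=-\beta\rho_m-\frac{\nabla_\mu(\nu j^\mu)}{\nu\Theta_m},
\]
which reproduces Eq.~(\ref{eosint}) in the background. For $b^2=0$ and $j^\mu=0$ we recover the model of Section III.

The derivation of Eqs.~(\ref{pert}) and (\ref{main}) used the background only through Eqs.~(\ref{auto}), (\ref{key}) and (\ref{L1}), which hold for all $b^2$. \emph{Hence Eq.~(\ref{main}) remains valid in the interacting model.}

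It remains to control $T_I$. Write $j^i=\partial_iJ/a$ and $u_m^i=\partial_iV_m/a$, and let $\Delta_m=\delta\rho_m/\rho_m-p\,aHV_m$ be the comoving DM contrast. To first order, the spatial and temporal projections are
\[
\partial_\tau J+(n+1)aHJ+\delta\hat P_I=0,\qquad \delta\hat P_I\equiv\delta P_I+V_m\partial_\tau P_I=-\beta\rho_m\Delta_m+\frac{k^2J}{naH}.
\]
For $\mathcal J=aHJ/(\rho_m+\rho_D)$ they combine into
\begin{equation}\label{J}
\mathcal J'=-\Big(\alpha+3b^2+\frac Kn\Big)\mathcal J+\beta\Omega_m\Delta_m,\qquad \alpha\equiv1+q+\Omega_D(p-my).
\end{equation}
This is a damped heat equation, regular at the phantom crossing. The quantity $K\mathcal J/n$ obeys the same equation with $\alpha$ replaced by $\alpha-2q$ and the source multiplied by $K/n$. Equations (\ref{q}) and (\ref{key}) give $\alpha\ge p/2>1$ and $\alpha-2q>0$. Consequently \emph{neither $|\mathcal J|$ nor $K|\mathcal J|/n$ ever exceeds the larger of its initial value and $\beta\sup\Omega_m|\Delta_m|$}, the supremum being over earlier times. The interaction pressure is thus controlled by the DM contrast, uniformly in $k$.

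\emph{Gravitational backreaction.} For $\gamma=0$ we can close the system and rule out a feedback through gravity. Let $n=3$, $\sigma=0$ and $0\le b^2<1/3$, so that the non-interacting model is included. There is no anisotropic stress, so $\Psi=\Phi$. Put $U=\Omega_maHV_m$. The DM geodesic equation and the two Einstein constraints \cite{KS} read
\begin{gather}
U'=-\alpha U-\Omega_m\Phi,\qquad \Phi'=-\Phi-\frac p2U-\frac32\mathcal J-\frac m2\Omega_DY,\label{grav}\\
\Omega_m\Delta_m=-\tfrac23K\Phi+3\mathcal J+m\Omega_D(X+Y).\label{poisson}
\end{gather}
Inserting Eq.~(\ref{poisson}) in Eq.~(\ref{J}), we get
\begin{equation}\label{J2}
\mathcal J'=-\alpha\mathcal J+b^2m\Omega_D(X+Y)-\tfrac13KW,\qquad W\equiv\mathcal J+2b^2\Phi .
\end{equation}
Now $S=cX+D+T+y(\Phi+\Phi')$, and Eqs.~(\ref{pert}), (\ref{grav}) and (\ref{J2}) form a closed system. Let $\mathcal N=N+|\Phi|+|U|+|\mathcal J|$. We show that \emph{on every admissible background, for all $k>0$ and $x\ge x_0\ge x_i$,}
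\begin{equation}\label{full}
\mathcal N(x)\le C\,e^{s_JL_m}\,\mathcal N(x_0),\qquad s_J=\frac{\sqrt{25-18b^2+9b^4}-5+9b^2}{4},
\end{equation}
\emph{where $L_m$ is the length of $[x_0,x]\cap I_1$. In particular, $s_J=0$ without interaction.}

We treat $T$ and $Y$ as independent, which only enlarges the set of solutions, and take $w=(X,D,Y,\Phi,U)$ and $v=(S,W)$. This change of variables and its inverse are polynomial in $y$ and $\Omega_D$. The wave number enters only through $T'$ and $\mathcal J'$, and $S$ contains these two variables in the combination $T-\frac32y\mathcal J$. The system therefore has the form (\ref{sys}), with $A$ polynomial in $y,\Omega_D$ and
\[
\mathcal B=\frac13\begin{pmatrix}1&-3y/2\\0&1\end{pmatrix},\qquad {\rm Re}\,v^\dagger\mathcal Bv\ge\frac13\Big(1-\frac{3y}{4}\Big)|v|^2\ge\frac{|v|^2}{12}.
\]
The conditions (\ref{hyp}) again follow from Eq.~(\ref{L1}). At a fixed point, $A_0$ is similar to the matrix of the original system at $K=0$, and $\hat A_0$ is obtained by setting $S=W=0$.

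These matrices are block triangular. In the matter era $\Omega_D=0$, so $(\Phi,U,\mathcal J)$ evolve by themselves, with $\alpha=p/2$. In the de Sitter phase $y=0$, so $(X,D,T,Y)$ evolve by themselves, and $\alpha=p$. The eigenvalues are as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & DE block & Gravitational block\\ \hline
Matter, $A_0$ & $0,\ -y_*,\ -(1+c\pm y_*)$ & $0,\ -p/2,\ -1-p/2$\\
Matter, $\hat A_0$ & roots of $s^2+(1+y_*)s+c$, and $-(1+c+y_*)$ & roots of $(s+1-3b^2)(s+p/2)-p/2$\\
de Sitter, $A_0$ & $0,\ -1,\ -3,\ -5$ & $-1,\ -p,\ -p$\\
de Sitter, $\hat A_0$ & $-1\pm i\sqrt2,\ -3$ & $-(1-3b^2),\ -p$
\end{tabular}
\end{center}
The double zero in the first row has two independent eigenvectors: $X$ and $\Phi$ are arbitrary, $D=T=\mathcal J=0$, $U=-2\Phi/p$ and $Y=-(cX+y_*\Phi)/(1+c+y_*)$. In the second row, the gravitational block has the simple root $s_J\ge0$ and one negative root. The zero in the third row is simple. All the remaining eigenvalues have negative real parts. We may therefore apply Eq.~(\ref{lemma}) to $e^{-s_Jx}Z$ on $I_1$ and to $Z$ on $I_2$, which proves Eq.~(\ref{full}).

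The exponent $s_J=\frac95b^2+O(b^4)$ describes ordinary gravitational clustering. In the matter era, Eq.~(\ref{poisson}) turns $\Phi\propto a^{s_J}$ into $\Delta_m\propto a^{s_J+1-3b^2}$ on small scales. This is exactly the growing solution of the Jeans equation $\Delta_m''+(1-y_*)\Delta_m'=\frac32(1-b^2)\Delta_m$, which does not involve $\delta$ or $B$. For $b^2=0$, Eqs.~(\ref{poisson}) and (\ref{full}) show that the DM contrast can grow like $K\Phi$ while the DE contrast stays bounded.

\section{Closing remarks}

We have extended NTADE to inhomogeneous spacetimes by letting each flow line carry its own conformal time. The negative $v_s^2$ found in earlier work is a general property of the background for $\delta_c<\delta<2$, but it produces no instability in this theory. Short waves are damped by a viscosity whose value is fixed by the model.

The main results are the bounds (\ref{main}) and (\ref{full}), which are uniform in the wave number and cover the history from the matter era to the infinite future. Without interaction they hold for $\delta>-1$ in Einstein gravity, which includes the original new agegraphic model and its Barrow version. For $\gamma=0.1$, the bound (\ref{main}) holds for $\delta>-11/9$. We also found that the interacting model is phantom deep in the matter era, and that its perturbations can be followed regularly through the crossing.

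These results have definite limits. A background does not determine its perturbations uniquely, and our statements concern the extension given by Eqs.~(\ref{local}) and (\ref{TI}). This extension is hydrodynamic and, like the Navier--Stokes equations, parabolic; we have not derived it from an action or gone beyond linear order. For $\gamma>0$ the gravitational backreaction remains open, since it first requires a consistent completion of the fractal field equations. Finally, radiation was omitted, as in Ref.~\cite{AZ}. For free DE perturbations in the radiation era of Einstein gravity, Eq.~(\ref{roots}) with $y=1$ gives decay when $\delta>1/2$ and power-law growth when $\delta<1/2$.

\end{document}
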